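\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\DeclareMathOperator{\spec}{spec}

\title{\textbf{Sets without four-dimensional cubes need not be $\Lambda(2)$ sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we construct a set of integers which contains no Hilbert cube of dimension four and is not a $\Lambda(2)$ set. The set also contains no sum of two large sets, and it meets every generalized arithmetic progression in very few points. We then construct a set with no cube of dimension thirty whose exponentials span a dense subspace of $L^p$ for every $p<1$, so that it is not a $\Lambda(p)$ set for any $p>0$. This disproves the converse of the theorem of Miheev, Fournier--Pigno and Hare that $\Lambda(p)$ sets contain no parallelepipeds of large dimension.
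\end{abstract}

\section{Introduction and results}

\subsection{Introduction}

Let $\T:=\R/\Z$ be equipped with Lebesgue measure, and write $e(t):=e^{2\pi i t}$. Given $\Lambda\subset\Z$, a $\Lambda$-polynomial is a trigonometric polynomial $f$ whose spectrum $\spec f:=\{m \mid \hat f(m)\neq 0\}$ is contained in $\Lambda$. Following Rudin (\cite{Rud60}), we call $\Lambda$ a $\Lambda(p)$ set, where $0<p<\infty$, if there exist $0<r<p$ and $C>0$ such that
\begin{equation}\label{lambdap}
\|f\|_p\leq C\|f\|_r
\end{equation}
for all $\Lambda$-polynomials $f$. By H\"older's inequality, an estimate of this form then holds for every $0<r<p$, and $\Lambda$ is a $\Lambda(p')$ set for every $p'<p$.

A basic problem is to relate this analytic property to the additive structure of $\Lambda$. Rudin proved that a $\Lambda(p)$ set with $p>2$ has $O(N^{2/p})$ elements in any arithmetic progression of length $N$, and Bourgain (\cite{Bou89}) showed that the exponent is sharp. A second obstruction applies to all $p>0$. In an abelian group, a (Hilbert) \emph{cube of dimension $k$} is a set of the form
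\begin{equation}\label{cube}
\{\xi+\epsilon_1a_1+\cdots+\epsilon_ka_k \mid \epsilon\in\{0,1\}^k\}, \quad a_1,\dots,a_k\neq 0.
\end{equation}
The $a_i$ are its sides. It is called a parallelepiped when the $2^k$ vertices are distinct, which we do not require. Miheev (\cite{Mih83}) and Fournier--Pigno (\cite{FP83}, for $p=1$) proved that a $\Lambda(p)$ set of integers cannot contain parallelepipeds of arbitrarily large dimension. Hare (\cite{Har88}) proved this for every $p>0$ and every discrete abelian group. From this single fact she derived, for all $p>0$, arithmetic properties that had been known only for $p>2$.

These results leave the converse open.

\begin{question}\label{quest}
Suppose that for some $k$, the set $\Lambda\subset\Z$ contains no cube of dimension $k$. Is $\Lambda$ a $\Lambda(2)$ set? Is it at least a $\Lambda(p)$ set for some $p>0$?
\end{question}

For $k=2$ the answer is positive: all non-zero differences of elements of $\Lambda$ are then distinct, and $\Lambda$ is a $\Lambda(4)$ set (\cite{Rud60}). For larger $k$, the negative results that we know of come from dense examples. There are subsets of $\{1,\dots,N\}$ with no cube of dimension $k$ and with $N^{1-k/(2^k-1)-o(1)}$ elements (see \cite{GR98}, \cite{CT15}). By Rudin's bound, the absence of such cubes does not imply the $\Lambda(p)$ property for $p$ above a threshold, which is $30/11$ when $k=4$. But any such subset has $O(N^{1-2^{1-k}})$ elements (see the same references). So for a fixed $k$, density arguments say nothing about $p\leq 2/(1-2^{1-k})$, and in particular nothing about Question~\ref{quest}.

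The question is of particular interest for the set of squares. A conjecture going back to Rudin states that the squares form a $\Lambda(p)$ set for all $p<4$, and a conjecture of Solymosi states that they contain no parallelepipeds of large dimension; both are discussed in~\cite{CG07}. The squares contain infinitely many cubes of dimension three, and none of dimension four is known (\cite{BEU26}). The first conjecture implies the second, and one might hope that the second gives back at least the $\Lambda(2)$ property.

We will show that both parts of Question~\ref{quest} have a negative answer. Our main result, Theorem~\ref{thm1}, provides a set with no cube of dimension
\[ k=4 \]
which is not a $\Lambda(2)$ set. Hence even the absence of four-dimensional cubes would not, by itself, give any case of Rudin's conjecture. The example has two more properties. It contains no sumset $A+B$ with $A$ and $B$ both large, and it satisfies Rudin's bound on progressions for every finite $p$.

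In Theorem~\ref{thm2} we obtain a stronger analytic conclusion with a larger dimension. There is a set with no cube of dimension $k=30$ such that the $\Lambda$-polynomials are dense in $L^p(\T)$ for all $0<p<1$. Such a set is not a $\Lambda(p)$ set for any $p>0$.

For the first part of Question~\ref{quest}, the only dimension that remains undecided is $k=3$. We do not settle this case, and we explain in Section~\ref{s6} where the argument stops.

\subsection{Main result}

By a \emph{progression of dimension $d\geq 1$ and size $N$} we mean a set
\[ P=\{m_0+k_1m_1+\cdots+k_dm_d \mid k_i\in\Z,\ 0\leq k_i<N_i\}, \quad N=N_1\cdots N_d, \]
where the $m_i$ and the $N_i\geq 2$ are integers. We write $|\cdot|$ for the cardinality of a finite set and for the Euclidean norm of a vector, and $\mathrm{Leb}$ for Lebesgue measure.

\begin{theorem}\label{thm1}
There is an absolute constant $0<c\leq 1/2$ with the following property. For every non-decreasing unbounded function $w:\N\to[0,\infty)$, there is a set $\Lambda$ of positive integers such that:
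\begin{enumerate}
\item[(i)] $\Lambda$ contains no cube of dimension $4$;
\item[(ii)] $\Lambda$ contains no set $A+B$ with $|A|=|B|=4^{62}$;
\item[(iii)] $|\Lambda\cap P|\leq 4^d+w(N)$ for every progression $P$ of dimension $d$ and size $N$;
\item[(iv)] there are $\Lambda$-polynomials $f$, with $|\spec f|$ arbitrarily large, for which
\[ \|f\|_1\leq |\spec f|^{-c}\,\|f\|_2. \]
\end{enumerate}
In particular, $\Lambda$ is not a $\Lambda(p)$ set for any $p>p_0$, where $p_0:=2/(1+2c)<2$.
\end{theorem}

Every trigonometric polynomial satisfies
\begin{equation}\label{trivial}
\|f\|_1\geq \max_m|\hat f(m)|\geq |\spec f|^{-1/2}\|f\|_2,
\end{equation}
so the failure of the $\Lambda(2)$ inequality in (iv) is as strong as it can be, apart from the value of $c$. The number $4^{62}$ has no significance beyond being an absolute constant.

\subsection{Strategy of the proof and plan of the paper}

We first work on a torus $\T^n$ of large dimension, with a periodized Gaussian $F$ of width $\sigma$ in frequency. Nearly all the $L^2$ mass of $\hat F$ lies on a thin spherical shell with about $(\sqrt e\,\sigma)^n$ integer points. Nearly all the $L^2$ mass of $F$ lies on a set of measure about $(\sqrt e/(2\sigma))^n$.

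We then keep only the frequencies in one coset of a sublattice of index $q$. This replaces $F$ by a combination of $q$ of its translates. The new function is still concentrated on a small set as long as
\[ q^{1/n}<\frac{2}{\sqrt e}\,\sigma=1.2130\ldots\times\sigma. \]
On the other hand, a point of the shell is on average a vertex of at most about $(16e^25^{-5/2}\sigma^4)^n$ four-dimensional cubes in the shell. If the sublattice is random, a cube with independent sides stays in a single coset with probability $q^{-4}$. So most points lie in no surviving cube as soon as
\[ q^{1/n}>(16e^25^{-5/2})^{1/4}\sigma=1.2059\ldots\times\sigma. \]
The two conditions are compatible, and we take $q^{1/n}$ close to $1.21\,\sigma$.

The ingredients are classical. Spheres in high dimension are used to exclude additive patterns as in Behrend's construction (\cite{Beh46}). The lattice is chosen by the averaging argument behind the Minkowski--Hlawka theorem (see \cite{Loe97}), and the remaining cubes are removed by the deletion method. Taking a tensor power and then a random restriction is also how Alon and Szegedy (\cite{AS99}) construct large sets of nearly orthogonal vectors. In our setting an unstructured random restriction would destroy the concentration of $F$, and this is the reason for restricting to a coset.

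Section~\ref{s2} contains the counting argument and the choice of the lattice. In Section~\ref{s3} we prove the concentration estimates and obtain the finite example. In Section~\ref{s4} we transfer it to the integers and prove Theorem~\ref{thm1}. Section~\ref{s5} is devoted to density in $L^p$ for $p<1$, and Section~\ref{s8} to the questions that remain.

\section{Geometry of a spherical shell}\label{s2}

In this section we find a sublattice of $\Z^n$ whose cosets meet a spherical shell in sets without cubes, once a small part of the shell has been removed.

\subsection{Patterns and choice of constants}\label{s21}

Throughout the paper we set
\[ \eta:=10^{-4}, \quad \kappa:=1.21, \quad \ell:=0.732. \]
These numbers satisfy
\begin{equation}\label{num}
\frac{\kappa\, e^{(1+\eta)/2}}{2}<0.998, \quad \frac{\ell\, e^{1/2+\eta}}{\kappa}<0.998, \quad 1+\frac{2\sqrt{1+\eta}}{\ell}<4, \quad \frac{30\,\ell^2}{4}>4(1+\eta).
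\end{equation}

Let $u_1,u_2,\dots$ denote the standard basis vectors. We will exclude the two patterns
\[ X_1:=\{0,1\}^4\subset\Z^4, \quad X_2:=\{0,u_1,\dots,u_{31}\}+\{0,u_{32},\dots,u_{62}\}\subset\Z^{62}. \]
For either pattern $X\subset\Z^r$, consider the positive definite quadratic form on $\R^{r+1}$
\[ Q_X(y_0,\dots,y_r):=\frac{1}{|X|}\sum_{x\in X}(y_0+x_1y_1+\cdots+x_ry_r)^2. \]
By taking a Schur complement, its determinant is that of the covariance matrix of the uniform measure on $X$. For $\{0,u_1,\dots,u_{t-1}\}\subset\Z^{t-1}$ the covariance matrix has entries $t^{-1}\delta_{ij}-t^{-2}$, and its determinant is $t^{-t}$. Both patterns are products of such sets, so
\[ \det Q_{X_1}=4^{-4}, \quad \det Q_{X_2}=32^{-64}. \]
Define
\begin{equation}\label{theta}
\vartheta_X:=e^{(r+4)\eta/2}\left(\frac{\sqrt e}{\kappa}\right)^r\left((r+1)^{r+1}\det Q_X\right)^{-1/2}.
\end{equation}
Then
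\begin{equation}\label{thetanum}
\vartheta_{X_1}=\frac{16\,e^{2+4\eta}}{5^{5/2}\kappa^4}<0.99, \quad \vartheta_{X_2}=\frac{32^{32}\,e^{31+33\eta}}{63^{63/2}\kappa^{62}}<0.99,
\end{equation}
the two values being approximately $0.987$ and $0.657$.

It remains to choose the width $\sigma>0$. Let
\[ \theta:=\sum_{k\in\Z}e^{-\pi k^2/\sigma^2}, \quad \varphi(x):=\theta^{-1/2}\sum_{k\in\Z}e^{-\pi k^2/(2\sigma^2)}e(kx), \]
so that $\|\varphi\|_2=1$. By Poisson summation, $\theta\geq\sigma$, the ratio $\theta/\sigma$ tends to $1$ as $\sigma\to\infty$, and
\[ \varphi(x)=\theta^{-1/2}\sqrt2\,\sigma\sum_{m\in\Z}e^{-2\pi\sigma^2(x+m)^2}. \]
On $[-1/2,1/2]$, the sum of the terms with $m\neq0$ is exponentially small in $\sigma^2$. Using this for the second quantity below, and Riemann sums for the first, we see that for $\sigma$ large enough
\begin{equation}\label{moments}
\left|\frac{2\pi}{\sigma^2}\sum_{k\in\Z}k^2|\hat\varphi(k)|^2-1\right|\leq\frac\eta2, \quad \left|8\pi\sigma^2\int_{-1/2}^{1/2}x^2|\varphi(x)|^2dx-1\right|\leq\frac\eta2.
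\end{equation}
Again by Riemann sums, a given positive definite form $Q$ on $\R^m$ satisfies
\begin{equation}\label{riemann}
\sum_{y\in\Z^m}e^{-\pi Q(y)/\sigma^2}\leq e^\eta\sigma^m(\det Q)^{-1/2}
\end{equation}
for $\sigma$ large enough. We fix $\sigma\geq1$ such that~\eqref{moments} holds, and such that~\eqref{riemann} holds for the three forms $5Q_{X_1}$, $63Q_{X_2}$ and $y\mapsto y^2/\ell^2$.

The only remaining parameter is the dimension $n$, which is assumed to be sufficiently large. We define
\[ R^2:=\frac{n\sigma^2}{2\pi}, \quad \Omega:=\{\xi\in\Z^n \mid (1-\eta)R^2\leq|\xi|^2\leq(1+\eta)R^2\}, \]
and the probability measure $\mu(\xi):=\theta^{-n}e^{-\pi|\xi|^2/\sigma^2}$ on $\Z^n$. Since $\theta\geq\sigma$,
\begin{equation}\label{mumax}
\mu(\xi)\leq\left(e^{-(1-\eta)/2}\sigma^{-1}\right)^n, \quad \xi\in\Omega.
\end{equation}
Finally, by Bertrand's postulate, we choose a prime $q$ with
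\begin{equation}\label{prime}
(\kappa\sigma)^n\leq q\leq2(\kappa\sigma)^n.
\end{equation}
As $q$ grows exponentially with $n$, we may assume that $R\geq1$ and $q>(3R)^{62}$.

\subsection{Counting patterns}\label{s22}

Let $X\subset\Z^r$ be one of the two patterns. A \emph{copy of $X$} is a tuple $(\xi,a_1,\dots,a_r)$ of vectors of $\Z^n$ such that
\[ \xi+x_1a_1+\cdots+x_ra_r\in\Omega \quad \text{for all } x\in X. \]
We call $\xi$ its base point and the $a_i$ its sides. Since $X$ contains $0,u_1,\dots,u_r$, we have $\xi\in\Omega$ and $|a_i|\leq3R$.

\begin{lemma}\label{count}
The number $\mathcal N_X$ of copies of $X$ satisfies
\[ \mathcal N_X\,q^{-r}\max_{\xi\in\Omega}\mu(\xi)\leq\vartheta_X^n. \]
The number of vectors $a\in\Z^n$ with $|a|\leq\ell R$ is at most $0.998^nq$.
\end{lemma}

\begin{proof}
Given a tuple $(\xi,a_1,\dots,a_r)$, let $y^j\in\Z^{r+1}$ be the list of the $j$-th coordinates of its entries. If the tuple is a copy of $X$, then
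\[ \sum_{j=1}^nQ_X(y^j)=\frac1{|X|}\sum_{x\in X}|\xi+x_1a_1+\cdots+x_ra_r|^2\leq(1+\eta)R^2. \]
Since $\pi R^2/\sigma^2=n/2$, this gives
\[ 1\leq e^{(r+1)(1+\eta)n/2}\prod_{j=1}^ne^{-\pi(r+1)Q_X(y^j)/\sigma^2}. \]
We sum the right-hand side over all $y^1,\dots,y^n$ and use~\eqref{riemann}, to obtain
\[ \mathcal N_X\leq\left(e^{(r+1)(1+\eta)/2+\eta}\,\sigma^{r+1}\left((r+1)^{r+1}\det Q_X\right)^{-1/2}\right)^n. \]
The first statement now follows from~\eqref{mumax},~\eqref{prime} and the definition~\eqref{theta}. In the same way, the number of vectors with $|a|\leq\ell R$ is at most
\[ e^{n/2}\sum_{a\in\Z^n}e^{-\pi|a|^2/(\ell\sigma)^2}\leq\left(e^{1/2+\eta}\ell\sigma\right)^n\leq0.998^nq, \]
by~\eqref{riemann},~\eqref{num} and~\eqref{prime}.
\end{proof}

\subsection{Choice of the lattice}\label{s23}

For $v\in\{0,\dots,q-1\}^n$, consider the lattice
\[ L_v:=\{a\in\Z^n \mid v\cdot a\equiv0 \bmod q\}. \]
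A point $\xi\in\Omega$ is said to be \emph{bad} for $v$ if it is the base point of a copy of $X_1$ or $X_2$ whose sides belong to $L_v$ and are linearly independent over $\R$.

\begin{lemma}\label{lattice}
There exists $v$ such that every non-zero $a\in L_v$ has $|a|>\ell R$, and such that the set of bad points has $\mu$-measure at most $4\cdot0.99^n$.
\end{lemma}

\begin{proof}
Choose $v$ uniformly at random. A non-zero vector with $|a|\leq\ell R<q$ is non-zero modulo $q$, so it belongs to $L_v$ with probability $1/q$. By Lemma~\ref{count}, the first property fails with probability at most $0.998^n<1/2$.

Now consider a copy of $X$ with linearly independent sides. The matrix with columns $a_1,\dots,a_r$ has a non-zero minor of order $r$. By Hadamard's inequality, this minor has absolute value at most $(3R)^r<q$. The sides are therefore linearly independent modulo $q$, and they all belong to $L_v$ with probability $q^{-r}$. By Lemma~\ref{count} and~\eqref{thetanum}, the expected measure of the set of bad points is at most $\vartheta_{X_1}^n+\vartheta_{X_2}^n\leq2\cdot0.99^n$. By Markov's inequality, the second property fails with probability at most $1/2$.
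\end{proof}

We fix such a $v$, and let $\Omega_*$ be the set of points of $\Omega$ which are not bad. It is the disjoint union of the sets
\[ \Omega_b:=\{\xi\in\Omega_* \mid v\cdot\xi\equiv b \bmod q\}, \quad 0\leq b<q. \]

\begin{proposition}\label{arith}
Each of the sets $S=\Omega_b$ has the following properties:
\begin{enumerate}
\item[(a)] an affine subspace of $\R^n$ of dimension $d$ contains at most $4^d$ points of $S$;
\item[(b)] $S$ contains no cube of dimension $4$;
\item[(c)] $S$ contains no set $A+B$ with $|A|=|B|=4^{62}$;
\item[(d)] $S-S$ contains no cube of dimension $30$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $S-S\subset L_v$, so distinct points of $S$ are more than $\ell R$ apart. The points of $S$ in a $d$-dimensional affine subspace lie in a ball of that subspace of radius $\sqrt{1+\eta}\,R$. The balls of radius $\ell R/2$ around them are disjoint. Comparing volumes, there are at most $(1+2\sqrt{1+\eta}/\ell)^d\leq4^d$ of them, which is (a).

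Suppose that $S$ contains a cube with base point $\xi$ and sides $a_1,\dots,a_4$. The sides are non-zero vectors of $L_v$, hence $|a_i|^2>\ell^2R^2>R^2/2$. For $i\neq j$ we have
\[ 2a_i\cdot a_j=|\xi+a_i+a_j|^2-|\xi+a_i|^2-|\xi+a_j|^2+|\xi|^2, \]
and the four points on the right are in $\Omega$, so $|a_i\cdot a_j|\leq2\eta R^2$. The Gram matrix of the sides is strictly diagonally dominant, and thus the sides are linearly independent. Then $\xi$ is bad, a contradiction. This proves (b).

Suppose next that $A+B\subset S$ with $|A|=|B|=4^{62}$. Fix $\alpha\in A$ and $\beta\in B$, and let $\xi:=\alpha+\beta$. Both $\xi+(A-\alpha)$ and $\xi+(B-\beta)$ are subsets of $S$. By (a), neither $A-\alpha$ nor $B-\beta$ is contained in a linear subspace of dimension at most $61$. We can therefore choose, one after the other, linearly independent vectors
\[ a_1,\dots,a_{31}\in A-\alpha, \quad a_{32},\dots,a_{62}\in B-\beta. \]
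They lie in $L_v$ and are the sides of a copy of $X_2$ with base point $\xi$. Again $\xi$ is bad, and (c) follows.

Finally, the elements of $S-S$ have squared norm at most $4(1+\eta)R^2$. The sides of a cube of dimension $30$ in $S-S$ would be non-zero vectors of $L_v$. With the notation of~\eqref{cube}, the average over $\epsilon$ of the squared norms of its vertices would be
\[ \Big|\xi+\frac12\sum_{i=1}^{30}a_i\Big|^2+\frac14\sum_{i=1}^{30}|a_i|^2>\frac{30\,\ell^2R^2}{4}>4(1+\eta)R^2, \]
by~\eqref{num}. This is impossible, which proves (d).
\end{proof}

\section{Concentration estimates}\label{s3}

\subsection{Concentration of the Gaussian}\label{s31}

Let $F(x):=\varphi(x_1)\cdots\varphi(x_n)$ on $\T^n$. Then $\|F\|_2=1$ and $|\hat F(\xi)|^2=\mu(\xi)$. Identifying $\T^n$ with $[-1/2,1/2)^n$, we set
\[ E:=\left\{x\in\T^n \;\Big|\; |x|^2\leq\frac{(1+\eta)n}{8\pi\sigma^2}\right\}. \]

\begin{lemma}\label{gauss}
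There is a constant $c_1>0$, independent of $n$, such that
\[ \mu(\Z^n\setminus\Omega)\leq2e^{-c_1n}, \quad \int_{\T^n\setminus E}|F|^2\leq2e^{-c_1n}. \]
Moreover, $q\,\mathrm{Leb}(E)\leq2\cdot0.998^n$.
\end{lemma}

\begin{proof}
Under $\mu$, the quantity $|\xi|^2$ is a sum of $n$ independent copies of a fixed random variable which has a finite exponential moment. By~\eqref{moments}, the mean of $|\xi|^2$ differs from $R^2$ by at most $\eta R^2/2$. The first estimate is then Chernoff's bound. The second follows in the same way, by considering $|x|^2$ under the product measure $|F(x)|^2dx$.

The indicator function of the ball of radius $\rho$ in $\R^n$ is at most $\exp(n/2-n|x|^2/(2\rho^2))$, so this ball has volume at most $(2\pi e\rho^2/n)^{n/2}$. Hence
\[ \mathrm{Leb}(E)\leq\left(\frac{e(1+\eta)}{4\sigma^2}\right)^{n/2}\leq\left(\frac{e^{(1+\eta)/2}}{2\sigma}\right)^n, \]
and the last statement follows from~\eqref{num} and~\eqref{prime}.
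\end{proof}

\subsection{Concentration on a coset}\label{s32}

The next proposition is the finite example on which both theorems rest.

\begin{proposition}\label{finite}
There exist $c_2>0$ and $n_0$ such that, for each $n\geq n_0$, there is a finite set $S_n\subset\Z^n$ with properties (a)--(d) of Proposition~\ref{arith} and a trigonometric polynomial $f_n$ on $\T^n$ with
\[ \spec f_n=S_n, \quad \|f_n\|_2=1, \quad \|f_n\|_1\leq e^{-c_2n}. \]
\end{proposition}

\begin{proof}
Let
\[ G(x):=\sum_{\xi\in\Omega_*}\hat F(\xi)e(\xi\cdot x), \quad h:=G-\mathbf 1_EF. \]
By Lemma~\ref{lattice} and Lemma~\ref{gauss}, both $\|F-G\|_2$ and $\|F-\mathbf 1_EF\|_2$ are exponentially small in $n$. So for some $c_3>0$ and all large $n$,
\[ \|h\|_2\leq e^{-c_3n}, \quad \|G\|_2^2\geq1/2. \]

Let $\Pi_b$ be the orthogonal projection of $L^2(\T^n)$ onto the frequencies $\xi$ with $v\cdot\xi\equiv b \bmod q$. Explicitly,
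\begin{equation}\label{proj}
\Pi_bg(x)=\frac1q\sum_{j=0}^{q-1}e(-jb/q)\,g(x+jv/q).
\end{equation}
We have $\sum_b\|\Pi_bh\|_2^2=\|h\|_2^2$ and $\sum_b\|\Pi_bG\|_2^2\geq1/2$. Therefore there is some $b$ such that
\begin{equation}\label{choice}
\Pi_bG\neq0, \quad \|\Pi_bh\|_2^2\leq2\|h\|_2^2\,\|\Pi_bG\|_2^2.
\end{equation}
We set $S_n:=\Omega_b$ and $f_n:=\Pi_bG/\|\Pi_bG\|_2$. Then $\spec f_n=S_n$ and $\|f_n\|_2=1$.

Let $E'$ be the union of the $q$ translates $E-jv/q$. By~\eqref{proj}, the function $\Pi_b(\mathbf 1_EF)$ vanishes outside $E'$, so $\Pi_bG=\Pi_bh$ there. We apply the Cauchy--Schwarz inequality on $E'$ and on its complement, and then~\eqref{choice} and Lemma~\ref{gauss}:
\[ \|f_n\|_1\leq\mathrm{Leb}(E')^{1/2}+\frac{\|\Pi_bh\|_2}{\|\Pi_bG\|_2}\leq(2\cdot0.998^n)^{1/2}+\sqrt2\,e^{-c_3n}. \]
This is at most $e^{-c_2n}$ for a suitable $c_2>0$ and all large $n$.
\end{proof}

\section{Proof of the main result}\label{s4}

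To pass from $\Z^n$ to $\Z$ we need two standard facts, whose short proofs we include. A map $\psi$ from a subset $D$ of $\Z^n$ to $\Z$ will be called \emph{faithful} if it is injective and if, for $\xi^1,\dots,\xi^4\in D$,
\[ \psi(\xi^1)-\psi(\xi^2)-\psi(\xi^3)+\psi(\xi^4)=0 \quad\Longrightarrow\quad \xi^1-\xi^2-\xi^3+\xi^4=0. \]

\begin{lemma}\label{lift}
Let $\psi:D\to\Z$ be faithful. Then the preimage of a cube in $\psi(D)$ is a cube of the same dimension. The preimage of a sumset $A+B\subset\psi(D)$ is a sumset $A'+B'$ with $|A'|=|A|$ and $|B'|=|B|$.
\end{lemma}

\begin{proof}
Let $\xi_\epsilon$ be the preimage of the vertex with index $\epsilon$. The relations given by the two-dimensional faces show that $\xi_{\epsilon+u_i}-\xi_\epsilon$, for $\epsilon_i=0$, does not depend on $\epsilon$. This vector is non-zero because the two vertices are distinct. For a sumset, fix $\alpha_0\in A$ and $\beta_0\in B$. Then
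\[ \psi^{-1}(\alpha+\beta)=\psi^{-1}(\alpha+\beta_0)+\left(\psi^{-1}(\alpha_0+\beta)-\psi^{-1}(\alpha_0+\beta_0)\right), \]
and the two terms on the right are injective functions of $\alpha$ and of $\beta$.
\end{proof}

For a positive integer $H$ and a function $f$ on $\T^n$, let
\[ \psi_H(\xi):=\xi_1+\xi_2H+\cdots+\xi_nH^{n-1}, \quad f^H(t):=f(t,Ht,\dots,H^{n-1}t). \]

\begin{lemma}\label{kron}
Let $D\subset\Z^n$ be finite, $K\geq4$, and let $f\neq0$ have its spectrum in $D$. For all sufficiently large $H$, the following holds.
\begin{enumerate}
\item[(1)] The map $H^n+\psi_H$ is positive on $D$.
\item[(2)] If $\xi^i\in D$ and $k_i\in\Z$ satisfy $\sum|k_i|\leq K$ and $\sum k_i(H^n+\psi_H(\xi^i))=0$, then $\sum k_i=0$ and $\sum k_i\xi^i=0$. In particular, $\psi_H$ is faithful on $D$.
\item[(3)] We have $\spec f^H=\psi_H(\spec f)$, $\|f^H\|_2=\|f\|_2$ and $\|f^H\|_1\leq2\|f\|_1$.
\end{enumerate}
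\end{lemma}

\begin{proof}
Statement (1) is clear. The sum in (2) is a polynomial in $H$ whose coefficients are $\sum k_i$ and the coordinates of $\sum k_i\xi^i$. Only finitely many polynomials arise in this way, and a large $H$ is not a root of any non-zero one. The first two assertions of (3) follow from the injectivity of $\psi_H$. For the last one, note that $\int_\T g^H\to\int_{\T^n}g$ as $H\to\infty$ when $g$ is a character. By uniform approximation this holds for every continuous $g$, and in particular for $g=|f|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $S_n$ and $f_n$, for $n\geq n_0$, be given by Proposition~\ref{finite}. Choose an increasing sequence of positive integers $T_n$ with
\begin{equation}\label{Tn}
w(T_n)\geq|S_{n_0}|+\cdots+|S_n|.
\end{equation}
Any $d+2$ points of $\Z^d$ satisfy a non-trivial affine relation with integer coefficients, and there are only finitely many boxes $\prod\{0,\dots,N_i-1\}$ with $N_i\geq2$ and $\prod N_i\leq T_n$. Hence there is a non-decreasing sequence $K_n\geq4$ such that any $d+2$ distinct elements $\lambda_i$ of a progression of dimension $d$ and size at most $T_n$ satisfy a relation
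\begin{equation}\label{rel}
\sum_ik_i\lambda_i=0, \quad k_i\in\Z, \quad 0<\sum_i|k_i|\leq K_n.
\end{equation}

Let $H_n$ be given by Lemma~\ref{kron} for $D=S_n$, $K=K_n$ and $f=f_n$. We define inductively
\[ \Phi_n(\xi):=M_n\left(H_n^n+\psi_{H_n}(\xi)\right), \quad \Lambda_n:=\Phi_n(S_n), \quad \Lambda:=\bigcup_{n\geq n_0}\Lambda_n, \]
where $M_{n_0}=1$ and $M_n$ is an integer larger than $K_n\max(\Lambda_{n_0}\cup\dots\cup\Lambda_{n-1})$. The blocks $\Lambda_n$ are disjoint sets of positive integers, and each $\Phi_n$ is faithful on $S_n$.

We first show that short relations split into blocks. Suppose that $\sum k_i\lambda_i=0$, where $\sum|k_i|\leq K_m$ and each $\lambda_i$ belongs to a block of index at least $m$. We claim that for every $n$,
\begin{equation}\label{split}
\sum_{i:\,\lambda_i\in\Lambda_n}k_i=0, \quad \sum_{i:\,\lambda_i\in\Lambda_n}k_i\Phi_n^{-1}(\lambda_i)=0.
\end{equation}
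Indeed, let $n$ be the largest index involved. The contribution of $\Lambda_n$ is a multiple of $M_n$, and the sum of the other terms is smaller than $M_n$ in absolute value. So both vanish. Then Lemma~\ref{kron}(2) gives~\eqref{split} for this $n$, and we repeat the argument with the other terms.

Let us prove (i) and (ii). Consider a relation $\lambda_1-\lambda_2-\lambda_3+\lambda_4=0$ in $\Lambda$, with $\lambda_2\neq\lambda_1$ and $\lambda_3\neq\lambda_1$. By the first equality in~\eqref{split}, the block of $\lambda_1$ contains either all four terms, or exactly $\lambda_1$ and one of $\lambda_2,\lambda_3$. In the latter case, the second equality would force these two terms to be equal. So the four terms lie in the same block. Every edge of a cube of dimension $4$ belongs to such a relation. So do the points $\alpha+\beta$, $\alpha'+\beta$, $\alpha+\beta'$, $\alpha'+\beta'$ of a sumset, whenever $\alpha\neq\alpha'$ and $\beta\neq\beta'$. A configuration as in (i) or (ii) would therefore lie in a single block, which is impossible by Lemma~\ref{lift} and properties (b) and (c).

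Let us prove (iii). Let $P$ have dimension $d$ and size $N$, and let $m\geq n_0$ be the least index with $N\leq T_m$. By~\eqref{Tn} and the monotonicity of $w$, the blocks of index less than $m$ have at most $w(N)$ elements in total. To each point $\Phi_n(\xi)\in P$ with $n\geq m$, attach the vector $(1,\xi)$ in the $n$-th summand of $\bigoplus_n\R^{1+n}$. By~\eqref{rel} and~\eqref{split}, any $d+2$ of these vectors are linearly dependent. If $r_n$ is the dimension spanned by those in the $n$-th summand, it follows that $\sum r_n\leq d+1$. When $r_n\geq1$, the corresponding points $\xi$ lie in an affine subspace of dimension $r_n-1$. By property (a), the number of points of $P$ in blocks of index at least $m$ is at most
\[ \sum_{n:\,r_n\geq1}4^{r_n-1}\leq4^{\sum r_n-1}\leq4^d. \]

For (iv), consider
\[ g_n(t):=e(M_nH_n^nt)\,f_n^{H_n}(M_nt). \]
By Lemma~\ref{kron}(3), its spectrum is $\Lambda_n$, $\|g_n\|_2=1$ and $\|g_n\|_1\leq2e^{-c_2n}$. By~\eqref{trivial}, $|\Lambda_n|$ tends to infinity, and by property (a) with $d=n$ we have $|\Lambda_n|\leq4^n$. So with $c:=\min\{c_2/2,1/2\}$, we get $\|g_n\|_1\leq4^{-cn}\leq|\Lambda_n|^{-c}$ for all large $n$.

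Finally, let $p_0<p\leq2$, and note that $p_0\geq1$. We have $\|g_n\|_\infty\leq|\Lambda_n|^{1/2}$ and $1\leq\|g_n\|_\infty^{2-p}\|g_n\|_p^p$. Hence
\[ \frac{\|g_n\|_p}{\|g_n\|_1}\geq|\Lambda_n|^{\frac12-\frac1p+c}, \]
which tends to infinity. Thus $\Lambda$ is not a $\Lambda(p)$ set for these exponents, nor for any larger one.
\end{proof}

\section{A stronger result for cubes of dimension thirty}\label{s5}

The function $|f_n|^2$ has mean one and is small outside a small set. By property (d), its spectrum still has no large cubes. We insert this function into the classical correction procedure of Menshov (see \cite{KO01} for its use with sparse spectra), which replaces a character by a polynomial with much higher frequencies.

\begin{theorem}\label{thm2}
There is a set $\Lambda\subset\Z$ which contains no cube of dimension $30$ and has the following properties:
\begin{enumerate}
\item[(i)] the $\Lambda$-polynomials are dense in $L^p(\T)$ for every $0<p<1$;
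\item[(ii)] for every $\delta>0$, there is a compact set $Y\subset\T$ with $\mathrm{Leb}(Y)>1-\delta$ such that the $\Lambda$-polynomials are dense in $C(Y)$.
\end{enumerate}
In particular, $\Lambda$ is not a $\Lambda(p)$ set for any $p>0$.
\end{theorem}

\begin{proof}
For $n\geq n_0$, let $H_n$ now be given by Lemma~\ref{kron} for $D=S_n\cup(S_n-S_n)$, $K=4$ and $f=f_n$. Set
\[ D_n:=\psi_{H_n}(S_n-S_n), \quad U_n:=|f_n^{H_n}|^2. \]
The set $D_n$ contains $0$ and the spectrum of $U_n$. By property (d) and Lemma~\ref{lift}, it contains no cube of dimension $30$. Since $\|f_n^{H_n}\|_2=1$ and $\|f_n^{H_n}\|_1\to0$, H\"older's inequality gives
\begin{equation}\label{Un}
\hat U_n(0)=1, \quad \lim_{n\to\infty}\int_\T U_n^p=0 \quad \text{for every } 0<p<1.
\end{equation}

Let $(\gamma_n)_{n\geq n_0}$ be a sequence which takes each integer value infinitely often. We define inductively
\[ \Gamma_n:=\gamma_n+M_n(D_n\setminus\{0\}), \quad \Lambda:=\bigcup_{n\geq n_0}\Gamma_n, \]
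where the integer $M_n$ is larger than $4|\gamma_n|$ and than $4|\lambda|$ for every $\lambda$ in the earlier blocks.

Let us check by induction that no cube of dimension $30$ is created. Let $\Lambda'$ be the union of the blocks before $\Gamma_n$, and assume that it has no such cube. The set $\Lambda'\cup\Gamma_n$ is the image of
\[ Z:=(\Lambda'\times\{0\})\cup(\{\gamma_n\}\times(D_n\setminus\{0\}))\subset\Z^2 \]
under $(x,y)\mapsto x+M_ny$. This map is faithful on $Z$ by the choice of $M_n$. By Lemma~\ref{lift}, it is enough to rule out a cube in $Z$ with sides $(x_i,y_i)$, $1\leq i\leq30$.

Suppose first that all the $y_i$ vanish. Then the cube lies on a horizontal line. It cannot lie in $\Lambda'\times\{0\}$, and any other horizontal line meets $Z$ in at most one point.

So we may assume that $y_1\neq0$. Each edge in the first direction then has an endpoint with $y\neq0$, and hence with $x=\gamma_n$. If $x_1\neq0$, the other endpoint has $x\neq\gamma_n$, and hence $y=0$. The initial point of the edge is then either $(\gamma_n,-y_1)$ or $(\gamma_n-x_1,0)$. But these initial points form a cube of dimension $29$, and a cube of dimension at least two in $\Z^2$ has at least three elements. Therefore $x_1=0$, and every vertex has $x=\gamma_n$. The second coordinates of the vertices now form a cube of dimension $30$ in $D_n$, a contradiction. This completes the induction.

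We turn to density. By the first part of~\eqref{Un},
\[ P_n(t):=e(\gamma_nt)\left(1-U_n(M_nt)\right) \]
has its spectrum in $\Gamma_n$. By the second part, for $0<p<1$,
\[ \int_\T|e(\gamma_nt)-P_n(t)|^pdt=\int_\T U_n^p\longrightarrow0. \]
So the closure of the $\Lambda$-polynomials in $L^p(\T)$ is a linear subspace containing every character, and (i) follows.

In particular, each character $e(\gamma t)$ is the almost everywhere limit of a sequence of $\Lambda$-polynomials. By Egorov's theorem, the convergence is uniform on a compact set $Y_\gamma$ whose complement has measure at most $2^{-|\gamma|-2}\delta$. Trigonometric polynomials are dense in $C(Y)$ for every compact $Y\subset\T$, so $Y:=\bigcap_\gamma Y_\gamma$ satisfies (ii).

If $\Lambda$ were a $\Lambda(p)$ set for some $p>0$, it would be one for some $p<1$. By (i), the inequality~\eqref{lambdap} would then extend to all of $L^p(\T)$. It fails for indicator functions of short intervals.
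\end{proof}

\section{Concluding remarks}\label{s6}

We first comment on the role of the dimension four. For the pattern $X=\{0,1\}^k$, let $\eta$ tend to zero and let $\kappa$ tend to its largest admissible value $2/\sqrt e$. The quantity~\eqref{theta} then tends to $e^k(k+1)^{-(k+1)/2}$. So the argument applies exactly when
\[ (k+1)^{k+1}>e^{2k}. \]
For $k=4$ this reads $3125>2980.9\ldots$, whereas for $k=3$ we have $256<403.4\ldots$. We do not know whether a set with no cube of dimension three must be a $\Lambda(2)$ set. A counterexample along the same lines would need either a function other than the Gaussian, or a lattice with far fewer cubes on the shell than a random one.

Next, there is a gap between our two theorems. With cubes of dimension four excluded, we only obtain the failure of the $\Lambda(p)$ property for $p>p_0$, and our $p_0$ is very close to $2$. The failure for all $p>0$ is obtained in dimension thirty. This last number comes from the packing argument in Proposition~\ref{arith}(d), which in the limit requires $k>4e^2=29.55\ldots$, and we have no reason to think that it is optimal. The least dimension for which the second part of Question~\ref{quest} has a negative answer thus lies between $3$ and $30$.

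Finally, our examples do not bear on the truth of Rudin's conjecture for the squares. They show that it cannot be deduced from properties (i)--(iii) of Theorem~\ref{thm1} alone. Under the Bombieri--Lang conjecture, the squares obey stronger restrictions on sumsets, in which one summand has only five elements (see \cite{CG07}). It would be interesting to know whether a restriction of that strength forces the $\Lambda(2)$ property.

\end{document}
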